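\documentclass[leqno,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fr}{\mathfrak}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Finite multiplicities for induction from infinite-dimensional representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a reductive subgroup of a real reductive group $G$, and $\tau$ a nonzero admissible representation of $H$. We prove that induction of $\tau$ to $G$ has finite multiplicities if and only if $G/H$ is real spherical and the restriction of $\tau$ to the generic isotropy subgroup has finite multiplicities. For real spherical $G/H$, this reciprocity holds for every smooth representation $\tau$ of moderate growth, admissible or not. The sufficiency extends to all algebraic subgroups $H$. If $G/H$ is quasi-affine, the largest multiplicities on the two sides agree up to a constant depending only on $G$. As an application, we classify the finite-multiplicity Fourier--Jacobi models of simple groups of real rank at least two.
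\end{abstract}

\noindent{\bf MSC 2020:} primary 22E46; secondary 22E45, 14M27.

\tableofcontents

\section{Introduction and statement of main results}

A homogeneous space $G/H$ of a real reductive group is {\it real spherical} if it contains an open orbit of a minimal parabolic subgroup. Kobayashi and Oshima \cite{KO} showed that this condition governs the finiteness of multiplicities in $\Ind_H^G\tau$ for finite-dimensional $\tau$. If $H$ is reductive and one asks for finiteness for all admissible $\tau$ at once, the answer is their much stronger condition (PP). The symmetric pairs satisfying (PP) were classified by Kobayashi and Matsuki \cite{KM}, and most symmetric pairs are absent from the list.

For the remaining pairs one has to look at individual representations. The problem of fixing a representation of $G$ is mentioned in \cite[Remark 9.3]{KM}. This article treats the companion problem: given a single infinite-dimensional representation $\tau$ of $H$, when does its induction to $G$ have finite multiplicities?

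Throughout, $G$ is a finite covering of an open subgroup of ${\bf G}(\R)$, where $\bf G$ is a connected reductive algebraic group over $\R$. A subgroup $H$ is {\it algebraic} if it is open in the preimage of ${\bf H}(\R)$ for an algebraic subgroup $\bf H$. We call $H$ reductive, or $G/H$ quasi-affine, if $\bf H$, respectively $\bf G/H$, is so.

A {\it smooth representation} is a smooth Fr\'echet representation of moderate growth with respect to an algebraic norm $\|\cdot\|$ on the group. For a reductive group, it is {\it admissible} if it has finite length and finite multiplicities under a maximal compact subgroup \cite[Chapter 11]{W}. We write $\Irr(G)$ for the set of irreducible admissible representations.

For smooth representations $\pi$ and $\tau$ of groups containing $H$, put
\[
m_H(\pi,\tau):=\dim\{\text{continuous $H$-invariant bilinear forms on }\pi\times\tau\},
\]
an element of $\{0,1,\dots,\infty\}$. This is the multiplicity of $\pi$ in the representation induced from the dual of $\tau$. If both representations are admissible, it equals $\dim\operatorname{Hom}_H(\pi,\tau^\vee)$. It is subadditive along composition series of $\pi$.

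\begin{df}
Let $\tau$ be a smooth representation of $H$, and $L_0$ a reductive subgroup of $H$. We consider the following properties.
\begin{enumerate}
\item[(FI)] (Finite induction to $G$) $m_H(\pi,\tau)<\infty$ for all $\pi\in\Irr(G)$.
\item[(FR)] (Finite restriction to $L_0$) $m_{L_0}(\sigma,\tau)<\infty$ for all $\sigma\in\Irr(L_0)$.
\end{enumerate}
\end{df}

The relevant subgroup $L_0$ is provided by the local structure theorem.

\begin{fact}[{\cite[Theorem 2.3]{KKS}}]\label{fact:LST}
Let $H$ be algebraic, and let $P=MAN$ be a minimal parabolic subgroup with $PH$ open. There is a parabolic subgroup $Q\supset P$ with a Levi decomposition $Q=LU$ such that
\[
QH=PH,\qquad L_{\rm n}\subset L_0:=L\cap H=Q\cap H .
\]
Here $L_{\rm n}$ is the product of the noncompact simple factors of $L$.
\end{fact}

The group $L_0$ is reductive, and we call it the {\it generic isotropy subgroup}. For a symmetric pair it is the centralizer in $H$ of a maximal split abelian subspace of the tangent space of $G/H$. Our main result is the following.

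\begin{thm}\label{thm:main}
Let $H$ be a reductive subgroup of $G$.
\begin{enumerate}
\item[\rm 1)] Suppose that $G/H$ is real spherical. For every smooth representation $\tau$ of $H$, the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $\tau$ satisfies {\rm (FI)};
\item[\rm (ii)] $\tau$ satisfies {\rm (FR)} for the generic isotropy subgroup $L_0$.
\end{enumerate}
\item[\rm 2)] If $G/H$ is not real spherical, then no nonzero admissible representation of $H$ satisfies {\rm (FI)}.
\end{enumerate}
\end{thm}

No finiteness assumption is made on $\tau$ in 1). For instance, $\tau$ may be the restriction of a representation of a larger group.

A good part of the theorem survives for non-reductive $H$, in quantitative form. Let $\overline Q=L\overline U$ be the opposite parabolic subgroup. For $\pi\in\Irr(G)$, let $\pi_{\overline U}$ be the quotient of $\pi$ by the closure of $\overline{\fr u}\pi$. It is an admissible representation of $L$, because it contains a dense image of the algebraic Jacquet module, which is a Harish-Chandra module \cite{HS}.

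\begin{thm}\label{thm:alg}
Let $H$ be an algebraic subgroup with $G/H$ real spherical, and $\tau$ a smooth representation of $H$.
\begin{enumerate}
\item[\rm 1)] For every $\pi\in\Irr(G)$ we have $m_H(\pi,\tau)\le m_{L_0}(\pi_{\overline U},\tau)$. In particular, {\rm (FR)} implies {\rm (FI)}.
\item[\rm 2)] If $G/H$ is quasi-affine, then
\[
C^{-1}\sup_{\sigma\in\Irr(L)}m_{L_0}(\sigma,\tau)\le\sup_{\pi\in\Irr(G)}m_H(\pi,\tau)\le C\sup_{\sigma\in\Irr(L)}m_{L_0}(\sigma,\tau),
\]
where $C$ depends only on $G$.
\item[\rm 3)] If $G/H$ is quasi-affine, $L_0$ is compact, and $\tau$ has a continuous norm, then {\rm (FI)} is equivalent to {\rm (FR)}.
\end{enumerate}
\end{thm}

Taking for $\tau$ an oscillator representation leads to a counterpart of the list of \cite{KM} for Fourier--Jacobi models. Let $S$ be a connected simple Lie group with finite center, acting on a real symplectic space $W\ne0$. After passing to a double covering of $S$, we have the smooth oscillator representation $\omega_W$.

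\begin{thm}\label{thm:FJ}
Suppose $\operatorname{rank}_\R S\ge2$. The following are equivalent:
\begin{enumerate}
\item[\rm (i)] For all $\pi_1,\pi_2\in\Irr(S)$, the space of continuous invariant trilinear forms on $\pi_1\times\pi_2\times\omega_W$ is finite-dimensional.
\item[\rm (ii)] Up to isomorphism, $(\fr s,W)$ is one of the following:
\begin{enumerate}
\item[\rm A)] $(\fr{sp}(n,\R),\R^{2n})$ or $(\fr{sp}(n,\C),\C^{2n})$, \ $n\ge2$;
\item[\rm B)] $(\fr{su}(p,q),\C^{p+q})$, \ $p-2\ge q\ge2$;
\item[\rm C)] $(\fr{sp}(p,q),\HH^{p+q})$, \ $p\ge q\ge2$;
\item[\rm D)] $(\fr{so}^*(2n),\HH^n)$, \ $n\ge4$;
\item[\rm E)] $(\fr{so}(10,2),\R^{32})$, a half-spin representation.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{remark}
The closest earlier results are these.
\begin{enumerate}
\item[1)] For finite-dimensional $\tau$, property (FR) is automatic, and the criteria for finite and bounded multiplicities are due to Kobayashi and Oshima \cite[Theorems A and B]{KO}. For trivial $\tau$, the inequality in Theorem \ref{thm:alg} 1) is due to Kr\"otz and Schlichtkrull \cite[Theorem 3.2]{KS}.
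\item[2)] Yamashita \cite{Y} allowed infinite-dimensional $\tau$ when $H$ is the semidirect product of a symmetric subgroup of a Levi subgroup with the unipotent radical of the parabolic. His sufficient condition is that $\tau$ have finite multiplicities under a certain compact subgroup.
\item[3)] Aizenbud and Gourevitch \cite{AG} gave sufficient conditions in terms of complex nilpotent orbits. Kobayashi \cite{Ko} gave criteria for bounded multiplicity in families of degenerate principal series.
\item[4)] For symplectic, unitary and general linear groups with their standard modules, Fourier--Jacobi models have multiplicity at most one \cite{SZ,LS}.
\end{enumerate}
\end{remark}

\begin{remark}
Theorem \ref{thm:main} converts the induction problem for $(G,H)$ into a restriction problem for the smaller pair $(H,L_0)$. We do not decide the latter for every $\tau$. For non-reductive $H$, we prove (FI) $\Rightarrow$ (FR) only in the situation of Theorem \ref{thm:alg} 3).
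\end{remark}

\noindent{\bf Organization of the paper.} Section \ref{sec:str} describes the method. The upper bound is proved in Section \ref{sec:up}, and the lower bounds in Sections \ref{sec:int} and \ref{sec:shift}. They are combined in Section \ref{sec:pf}. Section \ref{sec:app} contains the applications, including Theorem \ref{thm:FJ}.

\medskip
\noindent{\bf Notation.} $K$ is a maximal compact subgroup of $G$, with Cartan involution $\theta$. Induction is smooth and unnormalized: $\Ind_Q^G\sigma$ consists of the functions with $\varphi(qg)=\sigma(q)\varphi(g)$. Norms, regular functions and semialgebraic sets are pulled back from ${\bf G}(\R)$.

\section{Strategy of the proof}\label{sec:str}

\noindent{\bf Step 1.} Boundary values (Section \ref{sec:up}).

An invariant form $B$ on $\pi\times\tau$ has a leading asymptotic term along a ray in the center of $L$. This term is a form on $\pi_{\overline U}\times\tau$. Here we follow the scheme of \cite{KS}. The difficulty is to show that $B$ vanishes if it decays faster than every exponential, since the differential equations now have unbounded operators as coefficients. We use an estimate of Cauchy--Kovalevskaya type on analytic vectors, in the spirit of the Fuchsian theory of Baouendi and Goulaouic \cite{BG}.

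\medskip
\noindent{\bf Step 2.} Integration over orbits (Section \ref{sec:int}).

Conversely, an $L_0$-invariant form on $\sigma\times\tau$ can be integrated over the open $H$-orbit in $Q\backslash G$, provided an induction parameter is large. If there is no open orbit, we integrate over uncountably many orbits and apply the pigeonhole principle.

\medskip
\noindent{\bf Step 3.} Shift of the parameter (Section \ref{sec:shift}).

Infinitely many such integrals need not have a common domain of convergence. We move them to a common parameter by tensoring with a finite-dimensional representation, a device going back to Vogan--Wallach \cite{VW} and van den Ban \cite{B}. In our setting the resulting $b$-function is operator-valued. Its leading coefficient is a nonzero scalar, and this turns out to be enough.

\section{Boundary values and the upper bound}\label{sec:up}

In this section we prove an inequality that does not use Fact \ref{fact:LST}.

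\begin{thm}\label{thm:up}
Let $H$ be an algebraic subgroup and $Q=LU$ any parabolic subgroup with $\fr g=\fr q+\fr h$. For $\pi\in\Irr(G)$ and any smooth representation $\tau$ of $H$,
\[
m_H(\pi,\tau)\le m_{L\cap H}(\pi_{\overline U},\tau).
\]
\end{thm}

\subsection{The differential equation}

Choose $Y$ in the split center of $\fr l$ such that all eigenvalues of $\operatorname{ad}Y$ on $\fr u$ are at least $1$. Put $a_t=\exp tY$. For a continuous $H$-invariant form $B$ on $\pi\times\tau$, set
\[
F(v,w;t):=B(\pi(a_t)v,w)\qquad(t\ge0).
\]
Let $X\in\overline{\fr u}$ satisfy $[Y,X]=-\alpha X$, and write $X=X'+X''$ with $X'\in\fr h$ and $X''\in\fr q$. The invariance of $B$ gives
\begin{equation}\label{eq:gain}
F(Xv,w;t)=e^{-\alpha t}\bigl(F((\Ad(a_{-t})X'')v,w;t)-F(v,X'w;t)\bigr).
\end{equation}
Here $\alpha\ge1$, and $\Ad(a_{-t})X''$ stays bounded for $t\ge0$.

\begin{lemma}\label{lem:CO}
There is a monic polynomial $\kappa$, of degree $d\ge1$, such that $\kappa(Y)$ acts on $\pi$ as an element of $\overline{\fr u}\,U_{d-1}(\fr g)$.
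\end{lemma}

\begin{proof}
This is the Casselman--Osborne argument, with attention to degrees. Let $\gamma:Z(\fr g)\to Z(\fr l)$ be the Harish-Chandra projection. If $z\in Z(\fr g)$ has degree at most $j$, then $z-\gamma(z)\in\overline{\fr u}\,U_{j-1}(\fr g)$.

Take a Cartan subalgebra of $\fr l_\C$ and form $\prod_w(T-wY)$, where $w$ runs over the Weyl group of $\fr g_\C$. The coefficients are Weyl group invariant, and $Y$ is a root. By the Harish-Chandra isomorphisms, there are $c\in\C$ and $z_j\in Z(\fr g)$ of degree at most $j$ with
\[
(Y+c)^d+\sum_{j=1}^d\gamma(z_j)(Y+c)^{d-j}=0.
\]
Replacing each $\gamma(z_j)$ by $z_j$ produces an element of $\overline{\fr u}\,U_{d-1}(\fr g)$. The $z_j$ act on $\pi$ by scalars, and the lemma follows.
\end{proof}

Fix bases of $\fr g$ and $\fr h$. A {\it word} is a product of basis elements. Lemma \ref{lem:CO} and \eqref{eq:gain} yield
\begin{equation}\label{eq:ode}
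|\kappa(\partial_t)F(v,w;t)|\le Ce^{-t}\max_{u,u'}|F(uv,u'w;t)|,
\end{equation}
where $u$ and $u'$ are words in $\fr g$ and $\fr h$ of total length at most $d$. It is essential that this length does not exceed the order of the operator on the left.

Let $R$ be the largest absolute value of a root of $\kappa$.

\begin{lemma}\label{lem:ode}
Suppose that $r\in\R$ is not the real part of a root of $\kappa$, and that $|\kappa(\partial_t)F|\le De^{rt}$ on $[0,\infty)$.
\begin{enumerate}
\item[\rm 1)] There is a unique exponential polynomial $F^\sharp$, with exponents of real part $>r$, such that $F-F^\sharp=O(e^{rt})$. It is annihilated by $\kappa(\partial_t)$. Its coefficients and $\sup_te^{-rt}|F-F^\sharp|$ are bounded by $C_r(D+\sum_{j<d}|F^{(j)}(0)|)$.
\item[\rm 2)] If $r<-R$ and $F=O(e^{rt})$, then $|F|\le D(-r-R)^{-d}e^{rt}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the norm $\sup e^{-rt}|\cdot|$, the operator $\partial_t-\mu$ has a right inverse of norm at most $|r-\re\mu|^{-1}$. One integrates from $0$ if $\re\mu<r$, and from $\infty$ if $\re\mu>r$. Composing these inverses gives $F_1$ with
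\[
\kappa(\partial_t)(F-F_1)=0,\qquad |F_1|\le De^{rt}\prod_\mu|r-\re\mu|^{-1}.
\]
The initial data of $F_1$ are $O(D)$. Splitting $F-F_1$ according to the real parts of the exponents proves 1). In 2), all roots have real part $>r$, so $F=F_1$.
\end{proof}

Let $e(B)$ be the infimum of those $r$ for which $|F(v,w;t)|\le e^{rt}p_1(v)p_2(w)$ holds with some continuous seminorms $p_1,p_2$. By moderate growth, $e(B)<\infty$.

\subsection{Uniqueness}

\begin{prop}\label{prop:uniq}
If $e(B)=-\infty$, then $B=0$.
\end{prop}

\begin{proof}
Choose continuous seminorms with $|B(v,w)|\le|v|\,|w|$. Replace $|w|$ by $\sup_h\|h\|^{-n}|\tau(h)w|$ with $n$ large, and similarly for $|v|$. The separated completions $\widehat\pi$ and $\widehat\tau$ are then Banach representations of $G$ and $H$.

Let $\|(v,w)\|_k$ be the maximum of $|uv|\,|u'w|$ over pairs of words of total length at most $k$. Consider the assertion
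\[
E(r,k,D):\qquad |F(v,w;t)|\le De^{rt}\|(v,w)\|_k\quad\text{for all }v,\,w,\ t\ge0 .
\]
It holds for some $(r_0,0,D_0)$. We choose $r_0$ so that $r_0+\mathbb Z$ contains no real part of a root of $\kappa$. By \eqref{eq:ode}, the assertion $E(r,k,D)$ implies
\[
|\kappa(\partial_t)F(v,w;t)|\le CDe^{(r-1)t}\|(v,w)\|_{k+d},
\]
with $C$ independent of $r,k,D$.

Since $e(B)=-\infty$, the term $F^\sharp$ of Lemma \ref{lem:ode} vanishes. Thus $E(r,k,D)$ implies $E(r-1,k+d,D')$ for some $D'$. After finitely many steps we reach $E(r_1,k_1,D_1)$ with $r_1\le-R$. From then on Lemma \ref{lem:ode} 2) applies, and the $n$-th further step multiplies the constant by at most $Cn^{-d}$. Hence
\begin{equation}\label{eq:CK}
|F(v,w;t)|\le D_1C^n(n!)^{-d}e^{(r_1-n)t}\|(v,w)\|_{k_1+nd}\qquad(n\ge0).
\end{equation}

A dense invariant subspace of smooth vectors in a Banach representation is dense in the space of all smooth vectors, for its Fr\'echet topology \cite{P}. Therefore \eqref{eq:CK} holds for all smooth vectors of $\widehat\pi$ and $\widehat\tau$.

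Now let $v\in\widehat\pi$ and $w\in\widehat\tau$ be analytic vectors. By \cite{N}, such vectors are dense, and $\|(v,w)\|_k\le C_1^{k+1}k!$ for some $C_1$. Since
\[
(k_1+nd)!\le2^{k_1}k_1!\,(2d)^{nd}(n!)^d,
\]
the right side of \eqref{eq:CK} is at most $C_2(C_3e^{-t})^n$. Letting $n\to\infty$, we obtain $F(v,w;t)=0$ for $t>\log C_3$. This function is real analytic on $\R$, so $B(v,w)=F(v,w;0)=0$. By density, $B=0$.
\end{proof}

\subsection{Leading terms}

\begin{proof}[Proof of Theorem \ref{thm:up}]
Fix $r\in\R$, and choose $0<\varepsilon<1/2$ such that no root of $\kappa$ has real part in $[r-\varepsilon,r)$. Let $e(B)\le r$. By \eqref{eq:ode}, we have $\kappa(\partial_t)F=O(e^{(r-1/2)t})$, with a bound continuous in $(v,w)$. Lemma \ref{lem:ode}, applied at $r-\varepsilon$, gives
\[
F(v,w;t)=F^\sharp(v,w;t)+O(e^{(r-\varepsilon)t}),
\]
again with continuous bounds. As $e(B)\le r$, all exponents of $F^\sharp$ have real part exactly $r$.

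Put $\beta_r(B)(v,w):=F^\sharp(v,w;0)$. This is a continuous bilinear form depending linearly on $B$. The uniqueness of $F^\sharp$ has three consequences.
\begin{enumerate}
\item[a)] $\beta_r(B)$ is $L\cap H$-invariant, since $L$ commutes with $a_t$.
\item[b)] $\beta_r(B)$ vanishes on $\overline{\fr u}\pi\times\tau$, by \eqref{eq:gain}.
\item[c)] $F^\sharp(v,w;t)=\beta_r(B)(\pi(a_t)v,w)$.
\end{enumerate}
By c), $\beta_r(B)=0$ exactly when $e(B)<r$. Also by c), $\beta_r(B)$ is a sum of generalized eigenvectors of the transpose of $\pi(Y)$, with eigenvalues of real part $r$.

Thus $e(B)$ takes finitely many values and defines a finite filtration on the space of invariant forms. Its lowest term is zero by Proposition \ref{prop:uniq}. Its graded pieces embed into linearly independent subspaces of the space of $L\cap H$-invariant forms on $\pi_{\overline U}\times\tau$.
\end{proof}

\section{Integration over orbits}\label{sec:int}

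\subsection{Convergence}

The averaging in the first lemma is taken from \cite{KKS}.

\begin{lemma}\label{lem:f}
Let $G/H$ be quasi-affine and $x\in G$. There are a regular function $f\ge0$ on the Zariski closure of $PxH$ and a positive algebraic character $\lambda$ of $P$ such that
\[
f(pgh)=\lambda(p)f(g),\qquad f(x)=1,
\]
and $f$ vanishes on $\overline{PxH}\setminus PxH$. If $x=1$ and $PH$ is open, then $\lambda$ and this equivariance extend to the group $Q$ of Fact \ref{fact:LST}.
\end{lemma}

\begin{proof}
Let $Z$ be the Zariski closure of the orbit ${\bf P}x$ in $\bf G/H$. The ideal of $Z\setminus{\bf P}x$ in $\R[Z]$ is nonzero and $P$-stable, so it contains an $AN$-eigenvector $f_1$. Take for $f$ a multiple of $\int_Mf_1(m\,\cdot)^2dm$. It is positive on $Px$, because $Px$ is Zariski dense in $Z$. It vanishes on the boundary, because $Px$ is closed in the real points of ${\bf P}x$.

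In the last case, $f$ is $U$-invariant and $L_{\rm n}$ acts trivially on $L/L_0$. Hence $f$ is left $L_{\rm n}$-invariant on the open set $ULH$, and therefore everywhere. It remains to note that $Q=PL_{\rm n}$.
\end{proof}

Now let $Q$ be a parabolic subgroup and $x\in G$. Assume that $f$ and $\lambda$ have the properties of Lemma \ref{lem:f} for $QxH$. Put $H_x=H\cap x^{-1}Qx$, and let $\Delta$ be the character of $H_x$ defining the densities on $H_x\backslash H$.

\begin{lemma}\label{lem:conv}
Let $\sigma$ be a smooth representation of $Q$, and $\ell$ a continuous form on $\sigma\times\tau$ such that
\[
\ell(\sigma(xyx^{-1})v,\tau(y)w)=\Delta(y)\ell(v,w)\qquad(y\in H_x).
\]
For $\re s$ sufficiently large,
\[
B^\ell_s(\varphi,w):=\int_{H_x\backslash H}\ell(\varphi(xh),\tau(h)w)\,dh
\]
converges absolutely and defines a continuous $H$-invariant form on $\Ind_Q^G(\sigma\otimes\lambda^{-s})\times\tau$. It is nonzero if $\ell\ne0$. The threshold for $\re s$ depends only on a pair of seminorms for which $\ell$ is bounded.
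\end{lemma}

\begin{proof}
The character $\lambda$ is trivial on $xH_xx^{-1}$. So the integrand is a density on the locally closed submanifold $O=Q\backslash QxH$ of $Q\backslash G$.

For $k\in K\cap QxH$, let $n(k)$ be the infimum of $\|h\|$ over all $h$ with $k\in Qxh$. This function is semialgebraic and locally bounded. The set $\{k\in K\cap QxH:f(k)\ge\varepsilon\}$ is compact, so the supremum of $n$ on it is a finite semialgebraic function of $\varepsilon$. Therefore $n(k)\le Cf(k)^{-a}$ for some $a$.

Choose $h$ with $\|h\|\le2n(k)$ and write $xh=qk$. Then $\|q\|\le C\|h\|$ and
\[
\varphi(xh)=f(k)^s\sigma(q)\varphi(k).
\]
The Jacobian of $h$ on $O$ and its inverse are bounded by a power of $\|h\|$. By the moderate growth of $\sigma$ and $\tau$, the integrand is bounded by
\[
f(k)^{\re s-b}\,p_1(\varphi(k))\,p_2(w)
\]
times the Riemannian density of $O$, for some $b$ and continuous seminorms $p_1,p_2$. The semialgebraic set $O$ has finite volume. This proves convergence and continuity, and invariance is clear. Sections supported near a point of $O$ show that $B_s^\ell\ne0$ if $\ell\neq0$.
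\end{proof}

Suppose that $G/H$ is quasi-affine and real spherical. Take $Q$ from Fact \ref{fact:LST} and $x=1$. Then $H_x=L_0$, and $\Delta$ is the restriction of $\delta_Q=|\det\Ad|_{\fr u}|$. For $\sigma\in\Irr(L)$, set
\[
I_s(\sigma):=\Ind_Q^G(\sigma\otimes\delta_Q\lambda^{-s}).
\]
Lemma \ref{lem:conv} gives at once:

\begin{prop}\label{prop:open}
Let $E$ be a space of $L_0$-invariant forms on $\sigma\times\tau$, all bounded with respect to one pair of continuous seminorms. Then $m_H(I_s(\sigma),\tau)\ge\dim E$ for $\re s$ large. This applies in particular to every finite-dimensional space of continuous invariant forms.
\end{prop}

\subsection{Spaces that are not real spherical}

\begin{proof}[Proof of Theorem \ref{thm:main} 2)]
Let $\tau\ne0$ be admissible. Let $\Gamma\subset\C$ be the $\mathbb Q$-span of $1$ and of the values of the infinitesimal characters of $\tau$ on algebraic cocharacters. It is countable. Let $\Sigma$ be the countable set of irreducible representations of $MA$ whose $A$-exponent takes values in $\Gamma$ on algebraic cocharacters.

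Fix $x\in G$. The group $H_x=H\cap x^{-1}Px$ has the form $(M_xA_x)\ltimes N_x$. Here $N_x=H\cap x^{-1}Nx$, the group $M_x$ is compact, and $A_x$ is the identity component of a split torus commuting with $M_x$. In $P/N$, the groups $M_x$ and $A_x$ embed into $M$ and $A$.

By the Borel--Tits theorem \cite{BT}, there is a parabolic subalgebra $\fr l'+\fr u'$ of $\fr h$, normalized by $H_x$, with $\fr n_x\subset\fr u'$. We may choose $\fr l'$ normalized by $M_xA_x$. Refining the parabolic by a generic element of $\fr a_x$, we may assume that $\fr a_x$ is central in $\fr l'$.

The quotient of $\tau$ by the closure of $\fr u'\tau$ is nonzero, by Casselman's subrepresentation theorem. On this quotient, $N_x$ acts trivially and $\fr a_x$ acts with finitely many generalized eigenvalues. By the Casselman--Osborne lemma, these take values in $\Gamma$ on cocharacters. Since $M_x$ is compact, $\tau$ has an irreducible finite-dimensional quotient $\rho$ under $H_x/N_x$, with such an exponent.

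Extend the $A_x$-exponent of $\rho^*\otimes\Delta$ to $A$, keeping its values in $\Gamma$, and use Frobenius reciprocity for $M_x\subset M$. We find $\sigma\in\Sigma$ having $\rho^*\otimes\Delta$ as an $H_x$-quotient. This gives a nonzero form $\ell$ as in Lemma \ref{lem:conv}, with $Q=P$. Taking for $s$ a large integer, we obtain $\sigma_x\in\Sigma$ and a nonzero invariant form $B_x$ on $\Ind_P^G\sigma_x\times\tau$. For each $w$, the functional $B_x(\cdot,w)$ is a measure carried by $P\backslash PxH$.

Since no $H$-orbit on $P\backslash G$ is open, there are uncountably many orbits. Infinitely many of them give the same $\sigma_x$. The corresponding forms are linearly independent, because the orbits are disjoint. So some principal series has infinite multiplicity, and so does one of its composition factors.
\end{proof}

\section{Shift of the parameter}\label{sec:shift}

For reductive $H$, we now remove the boundedness assumption from Proposition \ref{prop:open}.

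\begin{thm}\label{thm:shift}
Let $H$ be reductive, $G/H$ real spherical, $\tau$ a smooth representation of $H$, and $\sigma\in\Irr(L)$. For all but countably many $s\in\C$,
\[
m_H(I_s(\sigma),\tau)\ge m_{L_0}(\sigma,\tau).
\]
\end{thm}

Write $I_s=I_s(\sigma)$. Let $\mathcal D\subset I_0$ be the space of sections with compact support in the open orbit $Q\backslash QH$. Multiplication by $f^{-s}$ embeds $\mathcal D$ in $I_s$.

\begin{prop}\label{prop:b}
There are continuous $H$-equivariant differential operators $D_s:I_s\to I_{s+1}$, an integer $n\ge0$, a constant $\beta\ne0$ and linear operators $b_j$ on $\mathcal D$ such that
\[
b(s):=f^{s+1}\circ D_s\circ f^{-s}=\beta s^n+\sum_{j<n}s^jb_j\qquad\text{on }\mathcal D.
\]
\end{prop}

\begin{proof}
Choose $\theta$ so that it preserves $H$. Fix an invariant symmetric form $\langle\,,\rangle$ on $\fr g$, negative on $\fr k$ and positive on $\fr g^{-\theta}=\fr k^\perp$. Let $\Omega=\sum X_aX^a$ be its Casimir element. Write $\lambda$ also for its differential, and let $Y_\lambda$ be the dual element in the center of $\fr l$.

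\medskip
\noindent{\it Construction of $D_s$.}
Let $V$ be the finite-dimensional span of the right translates of $f$. Let $e_g\in V^*$ be evaluation at $g$. The vector $e_1$ generates $V^*$ and transforms under $Q$ by $\lambda^{-1}$. Hence $V^*$ is irreducible with highest weight $-\lambda$. The eigenvalues of $Y_\lambda$ on $V^*$ are of the form $-|\lambda|^2+\nu$ with $\nu\ge0$, and $\nu=0$ occurs only on $\C e_1$.

Filter $V^*$ by $Q$-submodules according to $\nu$. This filters $I_s\otimes V^*$ by induced representations. The first term is the image of
\[
\iota:I_{s+1}\to I_s\otimes V^*,\qquad(\iota\varphi)(g)=\varphi(g)\otimes e_g .
\]
Let $c(s)$ be the scalar by which $\Omega$ acts on $I_{s+1}$. It is a polynomial of the form $|\lambda|^2s^2+c_1s+c_0$.

On the graded piece indexed by $\nu$, the operator $\Omega-c(s)$ acts as $-2\nu s+T_\nu$. Here $T_\nu$ is independent of $s$. It is given by an element of $Z(\fr l)$ acting on an admissible representation of $L$, so it satisfies a polynomial equation. Consequently there is a product
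\[
\Pi_s=\prod_{i=1}^n\bigl(\Omega-c(s)+2\nu_is-t_i\bigr)
\]
which maps $I_s\otimes V^*$ into $\iota(I_{s+1})$. The $t_i$ are constants, each $\nu_i$ is positive, and every positive value of $\nu$ occurs among the $\nu_i$.

Give $V$ a $K$-invariant inner product for which $\fr g^{-\theta}$ acts by self-adjoint operators. Since $\theta(H)=H$, the functional $f^*=(\cdot,f)\in V^*$ is $H$-fixed. Define
\[
D_s\varphi:=\iota^{-1}\Pi_s(\varphi\otimes f^*).
\]
This is a continuous $H$-equivariant differential operator. As $\langle e_g,f\rangle=f(g)$, it satisfies $fD_s\varphi=\langle\Pi_s(\varphi\otimes f^*),f\rangle$.

\medskip
\noindent{\it The leading coefficient.}
On $I_s\otimes V^*$ we have $\Omega=c(s-1)+2\sum X_a\otimes X^a+{\rm const}$. So the $i$-th factor of $\Pi_s$ equals
\[
2\sum_aX_a\otimes X^a+2s(\nu_i-|\lambda|^2)+{\rm const}.
\]
Put $\xi(g)=\sum_a(X_af/f)(g)\,X^a\in\fr g$. Since $f^sX_af^{-s}=X_a-s\,X_af/f$, the operator $b(s)$ is a polynomial in $s$ of degree at most $n$. Its coefficient of $s^n$ is multiplication by the function
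\[
\beta(g)=\Bigl\langle\prod_i2\bigl(\nu_i-|\lambda|^2-\xi(g)\bigr)f^*,\,f\Bigr\rangle .
\]
We have $\xi(qgh)=\Ad(h^{-1})\xi(g)$. Hence the rational function $\beta$ is constant on $QH$, and so it is constant everywhere.

We evaluate it at a point $k\in K$ where $f|_K$ is maximal. Note that $f(k)>0$. The element $\eta=\Ad(k)\xi(k)$ is characterized by
\[
\langle\eta,X\rangle=\tfrac{d}{dt}\big|_{t=0}\log f(\exp(tX)k).
\]
The equivariance of $f$ gives $\eta\in Y_\lambda+\fr u$, and the maximality gives $\eta\in\fr g^{-\theta}$. Thus $\xi(k)$ is self-adjoint on $V^*$ and has the same eigenvalues as $Y_\lambda$. Its eigenspace for $-|\lambda|^2$ is $\C e_k$.

It follows that the product in the formula for $\beta(k)$ is $\prod_i2\nu_i$ times the orthogonal projection onto $\C e_k$. Hence
\[
\beta=\frac{f(k)^2}{\|e_k\|^2}\prod_i2\nu_i>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
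Let $E$ be the space of continuous $L_0$-invariant forms on $\sigma\times\tau$. If it is infinite-dimensional, replace it by a subspace of countably infinite dimension.

For a form $B$ on $I_s\times\tau$, define a form on $\mathcal D\times\tau$ by $r_s(B)(\psi,w)=B(f^{-s}\psi,w)$. For a form $B$ on $I_{s+1}\times\tau$ we then have
\begin{equation}\label{eq:shift}
r_s(B\circ D_s)=b(s)^t\,r_{s+1}(B).
\end{equation}
Since $f=1$ on $H$, the form $B^\ell:=r_s(B_s^\ell)$ does not depend on $s$. The map $\ell\mapsto B^\ell$ is injective.

Let $\mathcal E$ be the smallest space of forms on $\mathcal D\times\tau$ which contains all $B^\ell$ with $\ell\in E$ and is stable under the $b_j^t$. Its dimension is at most countable.

We claim that $b(s)^t$ is injective on $\mathcal E$ for all but countably many $s$. This is clear if $n=0$. If $n>0$ and $b(s)^tx=0$ with $x\ne0$, then $(x,sx,\dots,s^{n-1}x)$ is an eigenvector, with eigenvalue $s$, of the companion operator of the monic polynomial $\beta^{-1}b^t$ on $\mathcal E^n$. An operator on a space of countable dimension has at most countably many eigenvalues. This proves the claim.

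Fix $s$ such that $b(s+j)^t$ is injective on $\mathcal E$ for all integers $j\ge0$. Let $E'\subset E$ be finite-dimensional. For $k$ large, Lemma \ref{lem:conv} defines $B^\ell_{s+k}$ for all $\ell\in E'$. The forms
\[
B^\ell_{s+k}\circ D_{s+k-1}\circ\dots\circ D_s\qquad(\ell\in E')
\]
on $I_s\times\tau$ are continuous and $H$-invariant. By \eqref{eq:shift}, they depend injectively on $\ell$. Thus $m_H(I_s,\tau)\ge\dim E'$ for every $E'$.
\end{proof}

\section{Completion of the proofs}\label{sec:pf}

Two auxiliary lemmas remain. The first passes between $L$ and $L_0$.

\begin{lemma}\label{lem:L}
Property {\rm (FR)} holds if and only if $m_{L_0}(\sigma,\tau)<\infty$ for all $\sigma\in\Irr(L)$.
\end{lemma}

\begin{proof}
The identity component of $L$ is an almost direct product $L_{\rm n}L_{\rm c}A_L$, where $L_{\rm c}$ is compact and $A_L$ is the split center. An admissible representation of $L$ or of $L_0$ therefore remains admissible on $L_{\rm n}$. In particular, $\sigma|_{L_0}$ is admissible for $\sigma\in\Irr(L)$. This gives the ``only if'' part.

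Conversely, let $\sigma_0\in\Irr(L_0)$. Extend it to $L_0A_L$ by a character of $A_L$, and induce to $L$. For each finite $L$-stable set of $L_{\rm c}$-types, the corresponding isotypic subspace is a subrepresentation. It is admissible already under $L_{\rm n}$, because $L_0A_LL_{\rm c}$ has finite index in $L$.

These subspaces span a dense subspace. So evaluation at $1$ maps one of them, say $\sigma$, onto a dense subspace of $\sigma_0$. Hence $m_{L_0}(\sigma_0,\tau)\le m_{L_0}(\sigma,\tau)$, which is finite by subadditivity.
\end{proof}

The second lemma collects standard facts.

\begin{lemma}\label{lem:len}
The lengths of $\pi_{\overline U}$ for $\pi\in\Irr(G)$, and of $\Ind_Q^G\sigma$ for $\sigma\in\Irr(L)$, are bounded by a constant depending only on $G$.
\end{lemma}

\begin{proof}
For a Harish-Chandra module $V$, let $J(V)$ be the space of linear functionals killed by a power of $\overline{\fr n}$. The functor $J$ is exact and faithful \cite[Chapter 4]{W}.

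Let $V$ be a principal series induced from an irreducible representation of $P$. By \cite{HS} and the induced character formula, $J(V)$ has the same composition factors as a sum of generalized Verma modules indexed by the little Weyl group. Each is induced from an irreducible representation of $MA$. The lengths of Verma modules are uniformly bounded (see \cite[Section 7.2]{Ki}), and $M$ has finitely many components. So the length of $J(V)$ is bounded in terms of $G$.

By the subrepresentation theorem, the same bound holds when $V$ is the Harish-Chandra module of $\pi$ or of $\Ind_Q^G\sigma$. This settles the induced representations.

Finally, the analogous functor for $L$ sends $V/\overline{\fr u}V$ to $J(V)^{\overline{\fr u}}$. The $\overline{\fr u}$-invariants of a simple highest weight module form a simple $\fr l$-module. By left exactness, the length of $V/\overline{\fr u}V$ is at most that of $J(V)$.
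\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Part 1) follows from Theorem \ref{thm:up} and Lemma \ref{lem:L}. In part 2), the right inequality follows from 1) and Lemma \ref{lem:len}. The left one follows from Proposition \ref{prop:open} and Lemma \ref{lem:len}.

For 3), suppose that (FR) fails. Then some $L_0$-isotypic component of $\tau$ is infinite-dimensional. Fix a continuous norm on $\tau$. For a suitable finite-dimensional $\sigma\in\Irr(L)$, the invariant forms on $\sigma\times\tau$ that are bounded for this norm form an infinite-dimensional space. By Proposition \ref{prop:open}, (FI) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} 1)]
The implication (ii) $\Rightarrow$ (i) is contained in Theorem \ref{thm:alg}. If (ii) fails, Lemma \ref{lem:L} gives $\sigma\in\Irr(L)$ with $m_{L_0}(\sigma,\tau)=\infty$. By Theorem \ref{thm:shift}, $m_H(I_s(\sigma),\tau)=\infty$ for some $s$. Since $I_s(\sigma)$ has finite length, (i) fails.
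\end{proof}

\section{Applications to branching problems}\label{sec:app}

\subsection{Finite-multiplicity pairs and trilinear forms}

A reductive pair $(G,H)$ has the property (FM) of \cite{KM} when every admissible $\tau$ satisfies (FI). Theorem \ref{thm:main} gives a descent for this property.

\begin{cor}
The pair $(G,H)$ has {\rm (FM)} if and only if $G/H$ is real spherical and $(H,L_0)$ has {\rm (FM)}.
\end{cor}

The theorem also tells what happens for pairs outside the list of \cite{KM}.

\begin{exmp}
Let $p+q=n$, and let $\tau$ be admissible.
\begin{enumerate}
\item[1)] For $(SL(n,\R),SO(p,q))$, the group $L_0$ is finite. Thus (FI) holds only for finite-dimensional $\tau$.
\item[2)] For $(SL(n,\C),SU(p,q))$, the group $L_0$ is a compact Cartan subgroup. Thus (FI) holds exactly when the weight multiplicities of $\tau$ are finite. This includes all holomorphic discrete series.
\end{enumerate}
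\end{exmp}

Next let $S$ be a real reductive group as in Section 1, with minimal parabolic subgroup $P=MAN$. For $(G,H)=(S\times S,\operatorname{diag}S)$ we may take $Q=P\times\overline P$. Then $L_0=\operatorname{diag}(MA)$, and we obtain:

\begin{cor}\label{cor:tri}
Let $\tau$ be a smooth representation of $S$. The space of continuous invariant trilinear forms on $\pi_1\times\pi_2\times\tau$ is finite-dimensional for all $\pi_1,\pi_2\in\Irr(S)$ if and only if $\tau$ satisfies {\rm (FR)} for $MA$.
\end{cor}

\subsection{A linear criterion for Fourier--Jacobi models}

Let $S$ act algebraically on a real symplectic space $W$. Let $\pm\lambda_1,\dots,\pm\lambda_r$ be the nonzero weights of $\fr a$ in $W$, and put $W_+=\bigoplus_iW_{\lambda_i}$. Give the zero weight space $W_0$ an $M$-invariant positive compatible complex structure, and let $\C[W_0]$ be the ring of holomorphic polynomials. Write $M^0$ for the identity component of $M$.

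The following criterion parallels the linearization of (PP) in \cite[Section 3]{KM}.

\begin{prop}\label{prop:FJ}
Condition {\rm (i)} of Theorem \ref{thm:FJ} holds for $(S,W)$ if and only if both of the following hold:
\begin{enumerate}
\item[\rm (a)] $M^0A$ has an open orbit in $W_+$;
\item[\rm (b)] for $v$ in such an orbit, the stabilizer $(M^0)_v$ has no nonconstant invariants in $\C[W_0]$.
\end{enumerate}
\end{prop}

\begin{proof}
By Corollary \ref{cor:tri}, we must decide (FR) for $MA$, or equivalently for $M^0A$. Realize $\omega_W$ on Schwartz functions on $W_+$ with values in the smooth Fock space of $W_0$. Up to a character, $M^0A$ acts geometrically. Let $W_+^\circ$ be the set of vectors whose components $v_i\in W_{\lambda_i}$ are all nonzero.

Let $v\in W_+^\circ$, and let $p\in\C[W_0]$ be invariant under $(M^0)_v$. With $A_1$ the kernel of $A$ on $W_+$, consider
\[
\varphi\mapsto\int_{M^0}\int_{A/A_1}(\varphi(mav),m\cdot p)\,a^{\lambda_1+\dots+\lambda_r}\,da\,dm .
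\]
The integrand is $O(\exp(-\sum|\lambda_i(\log a)|))$, so this functional is continuous. It transforms under $M^0A$ by a character independent of $v$ and $p$. If (a) fails, take $p=1$ and vary the orbit of $v$. If (b) fails, take the powers of a nonconstant invariant. In both cases we get infinitely many independent functionals.

Conversely, assume (a) and (b). By (a), the $\lambda_i$ are linearly independent, and $M^0$ is transitive on each component of the product of the unit spheres of the $W_{\lambda_i}$. In particular, all $v\in W_+^\circ$ have conjugate stabilizers in $M^0$.

Let $\mathcal P$ be the tensor product of $\C[W_0]$ with the ring of polynomials on the real space $W_+$. By (b), an $M^0$-invariant element of $\mathcal P$ does not involve $W_0$. Hence $\mathcal P^{M^0}$ is finite over the ring generated by the $|v_i|^2$. So is every $M^0$-isotypic component of $\mathcal P$.

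The subspace $\mathcal Pe^{-|v|^2}$ is dense in $\omega_W$. Choose $Y_i\in\fr a$ with $\lambda_j(Y_i)=\delta_{ij}$. Then $Y_i$ acts on this subspace as multiplication by $2|v_i|^2$, plus terms that do not raise the degree. By induction on the degree, each isotypic component is finitely generated over $U(\fr a)$. This implies (FR).
\end{proof}

\subsection{Proof of Theorem \ref{thm:FJ}}

Let $S$ be simple of real rank at least two, and assume (a) and (b).

\medskip
\noindent{\bf Step 1.} Reduction to a fundamental representation.

By (b), $W$ has no trivial summand. The little Weyl group acts irreducibly on $\fr a^*$ and permutes the independent weights $\lambda_i$ up to sign. So the $\lambda_i$ form an orthogonal basis of vectors of equal length. The Weyl group is an irreducible reflection subgroup of the group of signed permutations, and thus has type $B_r$ or $D_r$. It is transitive on the $\pm\lambda_i$.

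Consequently every irreducible summand of $W$ meets $W_{\lambda_1}$. Since $W_{\lambda_1}$ is irreducible under $M^0$, the representation $W$ is irreducible.

Let $\Lambda$ be the highest weight of an irreducible summand of $W_\C$. We number the weights so that $\Lambda|_{\fr a}=\lambda_1$. Suppose $\Lambda=\Lambda'+\Lambda''$ with both terms dominant and nonzero. Their restrictions are positive multiples of $\lambda_1$. All $\Lambda'+w\Lambda''$ are weights, so some $a\lambda_1+b\lambda_2$ with $a,b>0$ is a restricted weight. This is impossible. Hence $\Lambda$ is a fundamental weight of $\fr s_\C$.

\medskip
\noindent{\bf Step 2.} The candidates.

Let $\fr l_1$ be the maximal Levi subalgebra whose roots are orthogonal to $\lambda_1$. The weight $\Lambda$ vanishes on the noncompact simple factors of $\fr l_1$. We go through the restricted root systems $B_r$, $C_r$, $BC_r$ and $D_r$, including $D_3=A_3$. Any representation with nonzero restricted weights of two different lengths is excluded.
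\begin{enumerate}
\item[1)] Suppose that, up to isomorphism, $\fr s$ is the classical algebra of a form and $\fr l_1$ belongs to an isotropic line. Then $W$ is the defining representation, or the form is quaternionic and $\Lambda$ is the second fundamental weight. The latter has the restricted weights $2\varepsilon_1$ and $\varepsilon_1+\varepsilon_2$, and is excluded.
\item[2)] For $\fr{sl}(4,\HH)$ we get $\bigwedge^4\C^8$. For $\fr e_{7(-25)}$, and for $\fr e_{6(-14)}$ with $\fr l_1\supset\fr{su}(5,1)$, we get the adjoint representation. All three have two lengths.
\item[3)] There remains the case $r=2$ with $\lambda_1=c(\varepsilon_1+\varepsilon_2)$. In type $BC_2$ the number $c$ is a positive integer, and $\lambda_1-\varepsilon_2$ is a shorter nonzero weight. For $\fr{sp}(2,2)$ we get the fourth fundamental representation, with weights $2(\varepsilon_1+\varepsilon_2)$ and $\varepsilon_1+\varepsilon_2$. For $\fr{sp}(2,\C)\simeq\fr{so}(5,\C)$, both choices of $\fr l_1$ fall under 1). For $\fr{so}(n,2)$ we get a spin representation or an exterior power of degree at least two. The latter has the weights $\varepsilon_1+\varepsilon_2$ and $\varepsilon_1$.
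\end{enumerate}
Thus $W$ is a defining representation or a spin representation of $\fr{so}(n,2)$.

\medskip
\noindent{\bf Step 3.} Testing (a) and (b).

The defining representations of $\fr{so}(p,q)$ and $\fr{so}(n,\C)$ carry no invariant symplectic form.

For $\fr{sp}(n,\R)$, $\fr{sp}(n,\C)$, $\fr{sp}(p,q)$ and $\fr{so}^*(2n)$, the image of $MA$ contains $(\mathbb F^\times)^r$ acting on $W_+=\mathbb F^r$. So (a) holds. The space $W_0$ is zero except in two cases. For $\fr{sp}(p,q)$ it is $\HH^{p-q}$, and the stabilizer $Sp(p-q)$ is transitive on its sphere. For $\fr{so}^*(2n)$ with $n$ odd it is $\C^2$, and the stabilizer $U(1)$ acts by scalars. So (b) holds.

For $\fr{su}(p,q)$ with $p\ge q$, the image of $M$ is
\[
\{(u_1,\dots,u_q,k)\in U(1)^q\times U(p-q):u_1^2\cdots u_q^2\det k=1\}.
\]
Thus (a) holds exactly when $p>q$. The stabilizer is then $SU(p-q)$ acting on $\C^{p-q}$, and (b) holds exactly when $p-q\ge2$.

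Finally, consider the spin representations of $\fr{so}(n,2)$. For $n=3,4,6$ they are the defining representations of $\fr{sp}(2,\R)$, $\fr{su}(2,2)$ and $\fr{so}^*(8)$, treated above. For the other $n$, condition (a) requires $Spin(n-2)$ to be transitive on the product of the spheres in two real spin modules. By the classification of transitive linear actions on spheres, $n-2\le9$. For $n-2\in\{3,5,6,7,9\}$ there is only one irreducible real spin module. The inner product of the two components is then a nonconstant invariant, and (a) fails.

For $n=10$, a half-spin representation is real and symplectic. Here $W_0=0$, and $W_+$ is the sum of the two half-spin modules of $Spin(8)$. The action on $S^7\times S^7$ is transitive by triality. This is the same fact that gives the exceptional pair $(\fr e_{6(-26)},\fr{so}(9,1)+\R)$ in \cite[Section 5.8]{KM}.

The pairs satisfying (a) and (b) are therefore exactly A)--E). Theorem \ref{thm:FJ} now follows from Proposition \ref{prop:FJ}.\qed

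\end{document}
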